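\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbCP}{\mathbb{C}\mathrm{P}}
\newcommand{\spaceH}{\mathrm{H}^3}
\newcommand{\Sone}{\mathrm{S}^1}
\newcommand{\matSL}{\mathrm{SL}}
\newcommand{\matSU}{\mathrm{SU}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\deriv}{\mathrm{d}}
\newcommand{\imi}{\mathrm{i}}
\newcommand{\zbar}{\bar z}
\newcommand{\ol}{\overline}
\newcommand{\DOT}[2]{\langle#1,\,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Open minimal $n$-noids from an explicit potential]{Open minimal $n$-noids in hyperbolic 3-space from an explicit potential}
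\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bobenko, Heller and Schmitt that hyperbolic 3-space contains open minimal $n$-noids for every $n>1$. The potential is given in closed form, and a Hermitian form invariant under its monodromy is read off from two entries of one matrix. A single loop factorization near the identity then produces the surface.
\end{abstract}

\maketitle

\section*{Introduction}

Minimal surfaces in hyperbolic space $\spaceH$ enter the AdS/CFT correspondence through Wilson loops~\cite{Maldacena}, and configurations of several loops call for surfaces with several boundary curves. The basic examples are the rotational ones, the minimal Delaunay cylinders~\cite{BB}. Using them as a model, Bobenko, Heller and Schmitt introduced \emph{open $n$-noids}: minimal $n$-holed spheres whose associated family of flat connections has Delaunay eigenvalues around every hole. Their main theorem~\cite[Theorem~2.13]{BHS} states that open $n$-noids exist for all $n>1$. This note gives a simpler proof.

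The loop group method~\cite{DPW,DIK} meets two obstacles here. The monodromy of a potential has to be made unitary, and the Iwasawa factorization, which may fail for $\spaceH$, has to exist on the whole domain. In~\cite{BHS} the first obstacle is overcome by adapting Traizet's method~\cite{Traizet}. The poles and coefficients of the potential become unknown functions of the spectral parameter, and are found by the implicit function theorem near a balanced configuration. An older approach keeps the potential fixed, imposes symmetry, and conjugates the monodromy into the unitary loop group. It is used in~\cite{RS,Schmitt} for symmetric constant mean curvature $n$-noids, and in~\cite{Kobayashi} and~\cite[\S4]{BHS} for trinoids in $\spaceH$ with $|H|<1$; cyclic covers are suggested in~\cite[Remark~4.4]{BHS} as a way to obtain more ends. This approach needs a criterion for unitarizability, such as triangle inequalities or the sign of a trace polynomial, followed by the construction of a unitarizer.

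We also use symmetry, but need neither a criterion nor a unitarizer. For $n\ge3$ we start from the equation
\[
  y''=\kappa\,(P'/P)^2\,y,\qquad P=z^{n-1}-p^{n-1},\qquad p=\sqrt{1-2/n}.
\]
A real diagonal form $h$ is invariant under its whole monodromy group as soon as $hM$ is symmetric for one particular monodromy matrix $M$. This is a single linear equation. A residue computation shows that its solution tends, as $\kappa\to0$, to the form belonging to the hyperbolic plane. Evaluating $h$ on the holomorphic frame gives a single-valued loop, which we factorize directly. Apart from the classical theory of linear differential equations, the only tool is the inverse function theorem, applied once to a quadratic map.

Several ingredients have precedents. Invariant Hermitian forms are an intermediate step in~\cite[\S1]{RS}. Reflections are used to normalize monodromy in~\cite{RUY} and~\cite[\S4]{BHS}, and the first order residue formula is as in~\cite{Traizet}. Computing the Iwasawa factorization from a Birkhoff factorization, and perturbing it off the hyperbolic plane, are ideas taken from~\cite{BHS}. What we add is the choice of potential and the shortcut that avoids the unitarizer.

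Section~\ref{sec:method} proves the facts about the loop group method that we use. Section~\ref{sec:noids} treats the hyperbolic plane and the Delaunay cylinders, finds the invariant form, and deduces the theorem.

\section{The loop group method for minimal surfaces in $\spaceH$}
\label{sec:method}

\subsection{Unitary connections}
Write $X^*$ for the conjugate transpose of a $2\times2$ matrix $X$. The symmetric bilinear form with $\DOT{X}{X}=-\det X$ is preserved by $X\mapsto gXg^*$ for $g\in\matSL_2(\bbC)$, and equals $\frac12\tr XY$ on trace-free matrices. It makes the Hermitian matrices into Minkowski space, in which
\[
  \spaceH=\{gg^*\mid g\in\matSL_2(\bbC)\}.
\]
A \emph{unitary connection} on a domain $\Sigma\subset\bbC$ is a family of flat connection forms
\begin{equation}\label{eq:eta}
  \eta=\lambda^{-1}\alpha+\beta+\lambda\alpha^*,\qquad\lambda\in\bbC\setminus\{0\},
\end{equation}
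where $\beta$ is trace-free and skew-Hermitian, and $\alpha$ is a nilpotent $(1,0)$-form without zeros. The following formula is well known~\cite{Bobenko,DIK}.

\begin{theorem}\label{thm:sym}
Let $\eta$ be a unitary connection, and let $F$ be an $\matSL_2(\bbC)$-valued solution of $\deriv F=F\,\eta|_{\lambda=1}$ with monodromy in $\{\pm I\}$. Then $f=FF^*\colon\Sigma\to\spaceH$ is a conformal minimal immersion.
\end{theorem}

\begin{proof}
Write $\alpha=a\,\deriv z$ and $\beta=b\,\deriv z-b^*\deriv\zbar$, so that $F_z=F(a+b)$ and $F_{\zbar}=F(a^*-b^*)$. Then $f_z=2FaF^*$. Hence $\DOT{f_z}{f_z}=0$ and $\DOT{f_z}{f_{\zbar}}=2\tr aa^*>0$, so $f$ is a conformal immersion. The coefficient of $\lambda^{-1}$ in the flatness equation is $a_{\zbar}+[a,b^*]=0$, and a nilpotent $2\times2$ matrix satisfies $aa^*+a^*a=\tr(aa^*)I$. Therefore
\[
  f_{z\zbar}=2F\bigl(aa^*+a^*a+a_{\zbar}+[a,b^*]\bigr)F^*=2\tr(aa^*)\,f.
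\]
This vector is normal to $\spaceH$, so $f$ is minimal.
\end{proof}

\begin{remark}\label{rem:sign}
One calls $\eta$ the \emph{associated family} of $f$. Since $\alpha+\alpha^*$ and $\beta$ are the Hermitian and skew-Hermitian parts of $F^{-1}\deriv F$, the family is determined by $F$. Any other $F$ for the same $f$ differs by an $\matSU_2$-valued gauge, single-valued up to sign. Thus $f$ determines the eigenvalues of the monodromy of $\eta$ along a closed curve up to a sign independent of $\lambda$. We fix the sign by requiring them to be $1$ at $\lambda=1$, and call them the \emph{monodromy eigenvalues} of $f$. This sign is disregarded in~\cite{BHS}, where the Delaunay frames close with $-I$ and the $n$-noid frames with $+I$.
\end{remark}

\subsection{Factorization near the identity}
Let $\calW$ be the Banach algebra of matrix loops $X=\sum_kX_k\lambda^k$ on $\Sone$ with $\|X\|=\sum_k\|X_k\|<\infty$. Let $\calW_+$ be the subalgebra of loops without negative powers of $\lambda$. The inclusion $C^2(\Sone)\subset\calW$ is bounded, so smooth families of smooth loops are smooth maps into $\calW$. The real form for $\spaceH$ comes from the involution
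\[
  X^\dagger(\lambda)=X(-1/\bar\lambda)^*=\sum_k(-1)^kX_k^*\lambda^{-k},
\]
which satisfies $(XY)^\dagger=Y^\dagger X^\dagger$.

\begin{lemma}\label{lem:factor}
Every $W=W^\dagger\in\calW$ close enough to $I$ can be written as $W=C^\dagger C$, where $C\in\calW_+$ depends smoothly on $W$ and $C=I$ for $W=I$. If $\det W=1$, then $\det C=1$.
\end{lemma}

\begin{proof}
Consider $C\mapsto C^\dagger C$ as a map between the real Banach spaces $\{C\in\calW_+\mid C_0=C_0^*\}$ and $\{W\in\calW\mid W=W^\dagger\}$. Its derivative at $I$ is $X\mapsto X+X^\dagger$, with bounded inverse $Y\mapsto\frac12Y_0+\sum_{k>0}Y_k\lambda^k$. The inverse function theorem gives $C$, and we may assume $\|C-I\|<1$. Then $C^{-1}\in\calW_+$ and $C_0$ is positive definite. If $\det W=1$, then $\det C=\det(C^{-1})^\dagger$ contains neither negative nor positive powers of $\lambda$. So it equals the positive constant $\det C_0$, whose square is $1$.
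\end{proof}

\subsection{Holomorphic frames}
A \emph{potential} is a finite sum $\xi=\sum_{k\ge-1}\xi_k\lambda^k$ of trace-free holomorphic $1$-forms on $\Sigma$, with $\xi_{-1}$ nilpotent and without zeros. A \emph{holomorphic frame} for $\xi$ is an invertible $\calW$-valued solution of $\deriv\Phi=\Phi\xi$ on the universal cover.

\begin{theorem}\label{thm:frame}
Let $\Phi$ be a holomorphic frame which at $\lambda=1$ has determinant $1$ and monodromy in $\{\pm I\}$. Suppose that
\[
  \Phi^\dagger h\,\Phi=B^\dagger B
\]
for some $h\in\calW$ independent of $z$ and some smooth $B\colon\Sigma\to\calW_+$ with $\det B=1$. Put $F=\Phi B^{-1}$. Then $f=FF^*|_{\lambda=1}$ is a conformal minimal immersion of $\Sigma$ into $\spaceH$, and its associated family has the same monodromy as $\xi$ up to conjugation.
\end{theorem}

\begin{proof}
The form $\eta=F^{-1}\deriv F=B\xi B^{-1}-\deriv B\,B^{-1}$ is flat, trace-free, and gauge equivalent to $\xi$ on $\Sigma$. As $B^{\pm1}\in\calW_+$, it contains no power of $\lambda$ below $\lambda^{-1}$, and its coefficient $\alpha$ of $\lambda^{-1}$ is pointwise conjugate to $\xi_{-1}$. Differentiating $F^\dagger hF=I$ gives $\eta^\dagger=-\eta$. Hence $\eta$ has the form~\eqref{eq:eta}, and theorem~\ref{thm:sym} applies.
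\end{proof}

\section{Open minimal $n$-noids in hyperbolic 3-space}
\label{sec:noids}

\subsection{Basic examples}

\subsubsection{The hyperbolic plane}
The potential $\bigl[\begin{smallmatrix}0&\lambda^{-1}\\0&0\end{smallmatrix}\bigr]\deriv z$ has the holomorphic frame $\Phi_0=\bigl[\begin{smallmatrix}1&\lambda^{-1}z\\0&\lambda^{-1}\end{smallmatrix}\bigr]$. For $|z|<1$, multiplying out gives
\begin{equation}\label{eq:plane}
  \Phi_0^\dagger\diag(1,-1)\,\Phi_0
  =\begin{bmatrix}1&\lambda^{-1}z\\-\lambda\zbar&1-|z|^2\end{bmatrix}
  =B_0^\dagger B_0,
\end{equation}
where
\[
  B_0=\frac{1}{\sqrt{1-|z|^2}}\begin{bmatrix}1&0\\-\lambda\zbar&1-|z|^2\end{bmatrix}.
\]
The resulting surface $f_0$ is the Poincar\'e disk, embedded as a totally geodesic plane.

\subsubsection{Delaunay cylinders}
\label{sec:delaunay}
For real $q$ with $|q|>1$, the Delaunay potential of~\cite[\S2.2]{BHS} is $\imi A\,\deriv z/z$ with
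\[
  A=\frac{1}{2\sqrt{q^2-1}}\begin{bmatrix}0&\lambda^{-1}+q\\\lambda-q&0\end{bmatrix}.
\]
We have $A^\dagger=-A$ and $A^2=-\frac14\bigl(1+w(\lambda^{-1}-\lambda)\bigr)I$, where $w=q/(q^2-1)$. The frame $\Phi=\exp(\imi A\log z)$ has monodromy $\exp(-2\pi A)$, which is $-I$ at $\lambda=1$. The loop $\Phi^\dagger\Phi=\exp(2\imi A\log|z|)$ is single-valued, and close to $I$ on a thin annulus around the unit circle. Lemma~\ref{lem:factor} and theorem~\ref{thm:frame} therefore give a minimal annulus, a piece of the Delaunay cylinder with parameter $q$. In the normalization of remark~\ref{rem:sign} its monodromy eigenvalues are
\begin{equation}\label{eq:delaunay}
  -\exp\Bigl(\pm\pi\imi\sqrt{1+w(\lambda^{-1}-\lambda)}\Bigr).
\end{equation}
We call these the \emph{Delaunay eigenvalues of weight $w$}. Every real $w\ne0$ arises from exactly one $q$ with $|q|>1$.

\subsection{$n$-noids}

\begin{definition}[{\cite[Definition~2.9]{BHS}}]
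Let $D_1,\dots,D_n\subset\bbCP^1$ be disjoint topological disks. A conformal minimal immersion of their complement into $\spaceH$ is an \emph{open $n$-noid} if it has Delaunay eigenvalues around each $D_j$.
\end{definition}

As in the construction of~\cite{BHS}, the weight may vary from hole to hole. The annuli of section~\ref{sec:delaunay} are open $2$-noids. For $n\ge3$ put
\[
  m=n-1,\qquad\zeta=e^{2\pi\imi/m},\qquad p=\sqrt{\frac{m-1}{m+1}},\qquad
  Q=\Bigl(\frac{mz^{m-1}}{z^m-p^m}\Bigr)^2,
\]
and let $\Omega=\bbC\setminus\{\zeta p,\dots,\zeta^mp\}$. Note that $0<p<1$. The expansions of $Q$ at $p$ and at $\infty$ are
\begin{equation}\label{eq:Q}
  Q=\frac1{(z-p)^2}+\frac{m-1}{p\,(z-p)}+\mathrm O(1),\qquad
  Q=\frac{m^2}{z^2}+\mathrm O(z^{-3}).
\end{equation}
For $\kappa\in\bbC$ let $\Psi(z,\kappa)$ be the solution, on the universal cover of $\Omega$, of
\begin{equation}\label{eq:ode}
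  \Psi'=\Psi\begin{bmatrix}0&1\\\kappa Q&0\end{bmatrix},\qquad\Psi(0,\kappa)=I.
\end{equation}
It has determinant $1$ and is entire in $\kappa$. Its rows are of the form $(y',y)$ with $y''=\kappa Qy$. At $\kappa=0$ it equals $\Psi_0=\bigl[\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\bigr]$.

\subsection{Existence of $n$-noids with small necksize}
The monodromy problem is solved by the following lemma.

\begin{lemma}\label{lem:form}
There is a holomorphic function $r$ near $\kappa=0$, with $r(0)=1$ and $r(\bar\kappa)=\ol{r(\kappa)}$, such that for $h=\diag(1/r,\,-r)$ the matrix
\[
  \Psi(z,\bar\kappa)^*\,h(\kappa)\,\Psi(z,\kappa)
\]
is a single-valued function of $z\in\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the closed curve which runs from $0$ along the real axis to a point close to $p$, circles $p$ once counterclockwise, and returns the same way. Continuation along $\gamma$ changes $\Psi$ to $M(\kappa)\Psi$.

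The matrix $G=\Psi\Psi_0^{-1}$ goes from $I$ to $M$ along $\gamma$, and solves $G'=\kappa QG\bigl[\begin{smallmatrix}z&-z^2\\1&-z\end{smallmatrix}\bigr]$. Hence $M=I+2\pi\imi\kappa N+\mathrm O(\kappa^2)$, where by~\eqref{eq:Q}
\begin{equation}\label{eq:N}
  N=\res_{z=p}\begin{bmatrix}z&-z^2\\1&-z\end{bmatrix}Q
  =\begin{bmatrix}m&-(m+1)p\\(m-1)/p&-m\end{bmatrix}.
\end{equation}
Our choice of $p$ makes $N_{21}=-N_{12}\ne0$. So
\[
  r=\sqrt{-M_{12}/M_{21}},\qquad r(0)=1,
\]
defines a holomorphic function near $\kappa=0$. This formula says precisely that $hM$ is symmetric, that is, $hM=M^{\mathrm t}h$.

Complex conjugation reverses $\gamma$, and $Q$ has real coefficients. Therefore $\ol{M(\bar\kappa)}=M(\kappa)^{-1}$. Inversion in $\matSL_2(\bbC)$ changes the sign of both off-diagonal entries, so $r(\bar\kappa)=\ol{r(\kappa)}$. Moreover
\[
  M(\bar\kappa)^*\,hM=(M^{\mathrm t})^{-1}\,hM=h.
\]

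Finally, $\zeta^2Q(\zeta z)=Q(z)$ implies $\Psi(\zeta z,\kappa)=R\,\Psi(z,\kappa)R^{-1}$ near $z=0$, with $R=\diag(\zeta,1)$. The monodromy along $\zeta^j\gamma$ is thus $R^jMR^{-j}$. It also preserves $h$, because $R^*hR=h$. The curves $\zeta^j\gamma$ generate $\pi_1(\Omega,0)$, and the lemma follows.
\end{proof}

We can now prove the main theorem of~\cite{BHS}.

\begin{theorem}\label{thm:main}
Open minimal $n$-noids in $\spaceH$ exist for every $n>1$.
\end{theorem}

\begin{proof}
The case $n=2$ was settled in section~\ref{sec:delaunay}, so let $n\ge3$. Fix $\delta>0$ so small that the disks
\[
  D_j=\{|z-\zeta^jp|\le\delta\}\quad(1\le j\le m),\qquad
  D_n=\{|z|\ge1-\delta\}\cup\{\infty\}
\]
are disjoint, and let $\Sigma$ be their complement. For small real $t$ and $\lambda\in\Sone$ put
\[
  \kappa=t(\lambda^{-1}-\lambda),\qquad
  \Phi_t=\Psi(z,\kappa)\diag(1,\lambda^{-1}).
\]
By~\eqref{eq:ode}, $\Phi_t$ is a holomorphic frame for the potential
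\[
  \xi=\begin{bmatrix}0&\lambda^{-1}\\t(1-\lambda^2)\,Q&0\end{bmatrix}\deriv z.
\]
At $\lambda=1$ it equals $\Psi_0$, which is single-valued with determinant $1$.

The substitution $\lambda\mapsto-1/\bar\lambda$ takes $\kappa$ to $\bar\kappa$. Hence by lemma~\ref{lem:form} the loop
\[
  W_t=\Phi_t^\dagger\,h(\kappa)\,\Phi_t
\]
is single-valued on $\Omega$ and satisfies $W_t^\dagger=W_t$. It is smooth in $(t,z)$, and $\det W_t=(-\lambda)(-1)\lambda^{-1}=1$. Since $h(0)=\diag(1,-1)$, equation~\eqref{eq:plane} gives $W_0=B_0^\dagger B_0$ for $|z|<1$. The closure of $\Sigma$ is a compact subset of $\Omega\cap\{|z|<1\}$, so on it $(B_0^\dagger)^{-1}W_tB_0^{-1}$ tends uniformly to $I$ as $t\to0$. For small $t>0$, lemma~\ref{lem:factor} writes this loop as $C_t^\dagger C_t$. Then
\[
  W_t=B_t^\dagger B_t,\qquad B_t=C_tB_0\colon\Sigma\to\calW_+,\qquad\det B_t=1,
\]
and theorem~\ref{thm:frame} yields a conformal minimal immersion $f_t\colon\Sigma\to\spaceH$.

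The monodromy eigenvalues of $f_t$ are those of $y''=\kappa Qy$. Each $D_j$ contains exactly one singular point of this equation. By~\eqref{eq:Q} and rotational symmetry it is a regular singular point with indicial equation $s(s-1)=c\kappa$, where $c=1$ for $j\le m$ and $c=m^2$ for $j=n$. At such a point the monodromy has the eigenvalues $e^{2\pi\imi s}$, for the two roots $s$ of the indicial equation~\cite[Chapter~4]{CL}. Here these are
\[
  -\exp\bigl(\pm\pi\imi\sqrt{1+4c\kappa}\,\bigr),
\]
the Delaunay eigenvalues~\eqref{eq:delaunay} of weight $4ct\ne0$. The agreement extends from $\Sone$ to all $\lambda\ne0$, because the trace of the monodromy is holomorphic in $\lambda$. So $f_t$ is an open $n$-noid.
\end{proof}

\begin{remark}
\mbox{}

1. As $t\to0$, the maps $f_t$ converge smoothly on the closure of $\Sigma$ to the embedding $f_0$. Hence they are embeddings for small $t$.

2. By~\eqref{eq:N}, the matrices $N$ and $RNR^{-1}$ do not commute. So for small $\kappa\ne0$ the monodromy group is not abelian, and $f_t$ does not factor through a Delaunay cylinder.

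3. Our examples have one large end opposite $n-1$ equal small ones. The method of~\cite[Lemma~2.12]{BHS} also covers balanced configurations without symmetry, which the theorem does not require and which we do not recover. We do not address the conjecture of~\cite{BHS} that open $n$-noids of this kind extend across the ideal boundary to the whole punctured sphere.
\end{remark}

\end{document}
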